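# Unitary Representations of the Yangian Double

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra $\mathfrak g$ and real $\hbar\neq0$ we construct a Cartan involution of the centrally extended Yangian double and a canonical invariant Hermitian form on its highest weight modules. The form is positive exactly when the level is a non-negative integer and the highest weight is integrable at that level. The resulting Hilbert space representations are irreducible, pairwise inequivalent and of positive energy. For fundamental modules irreducible over $\mathfrak g$, the type I intertwining operators attached to the vacuum sector are unitary.

## 1 Introduction

Khoroshkin [K] introduced the central extension $\widehat{DY}(\mathfrak g)$ of the Yangian double so that rational integrable models could be treated as the XXZ chain is treated with $U_q(\hat{\mathfrak g})$ [JM]. The algebraic theory of Yangian doubles has since grown considerably; see [I, EK, GRW, W]. It works with formal $\hbar$ or with formal completions, and two basic features of the affine theory have had no counterpart in it.

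*(i)* There is no Cartan involution. The two halves of the double consist of series at $u=\infty$ and at $u=0$, and no symmetry exchanges them [K, KLP]. So there has been no notion of unitarity.

*(ii)* The modules are spaces of formal series. Section 5 of [K] asks for an invariant form and a topology on the basic representations of $\widehat{DY}(sl_2)$. To our knowledge this has remained open.

We supply both, for every $\mathfrak g$. The involution exchanges $L^-(u)$ with $L^+(-\bar u)$. It exists once the two $L$-operators are treated as holomorphic functions on opposite half-planes, which the meromorphic $R$-matrix of Gautam, Toledano Laredo and Wendlandt [GTLW] makes possible.

The main result, Theorem 3.1, is the Yangian analogue of Garland's unitarity theorem [G] together with its converse. The module of level $k>-h^\vee$ and highest weight $\lambda$ is unitary if and only if $k-\langle\lambda,\theta^\vee\rangle\in\mathbb Z_{\ge0}$. Its completion is then irreducible, and $-d$ acts as a positive self-adjoint operator. Theorem 6.1 realizes intertwining operators as unitary maps between these Hilbert spaces.

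Positivity is obtained from unitary $U_q(\hat{\mathfrak g})$-modules as $q\to1$. This limit was used formally in [JM, KLP], and the work here is to control it for all Gram matrices. We borrow the operator form of the qKZ equation from [FR], a Levinson-type argument as in [BL], and the construction of the energy operator from [OS]. We use the $L$-operator presentation throughout. Comparison with the bosonized modules of [K], and traces of intertwining operators, are not treated.

Section 2 proves that trigonometric $R$-matrices converge to the meromorphic one. Section 3 defines the involution and the form and states the main theorem, which is proved in Sections 4 and 5. Section 6 treats intertwining operators and the basic representations.

## 2 $Y(\mathfrak g)$ and its $R$-matrix

Normalize the invariant form so that short roots have square length 2. Let $\theta$ be the highest root and $\Omega$ the Casimir tensor, and put
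$$r=(\theta,\theta)/2,\qquad \kappa=rh^\vee,\qquad C(\mu)=(\mu,\mu+2\rho).$$
After rescaling the spectral parameter we may take $\hbar=1$. The Yangian $Y$ is generated by $x$ and $J(x)$ for $x\in\mathfrak g$, with
$$\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].$$
We write $V(a)$ for the pull-back of $V$ under $\tau_a:J(x)\mapsto J(x)+ax$. Then $V^{**}=V(-\kappa)$.

Let $\omega$ be the antilinear involutive automorphism of $Y$ with $\omega(e_i)=-f_i$ and $\omega J(x)=-J(\omega x)$. It reverses the coproduct. Let $\bar V$ be the conjugate space of $V$, with action $y\bar v=\overline{\omega(y)v}$. Then
$$\overline{V\otimes W}=\bar W\otimes\bar V,\qquad \overline{V(a)}=\bar V(-\bar a).$$

By [GTLW], to any finite-dimensional modules $W,M$ is attached a meromorphic function $R_{W,M}(s)\in{\rm End}(W\otimes M)$. We abbreviate $R_{W,M}(0)$ to $R_{W,M}$. It has the following properties.

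* **(R1)** It is natural in $W$ and $M$, and $R_{W(a),M(b)}=R_{W,M}(a-b)$. It conjugates $\Delta$ to $\Delta^{op}$.
* **(R2)** $R_{W\otimes W',M}=R_{W,M}R_{W',M}$ and $R_{W,M\otimes M'}=R_{W,M'}R_{W,M}$.
* **(R3)** As ${\rm Re}\,s\to+\infty$ it is asymptotic to Drinfeld's series $1+\Omega s^{-1}+R_2s^{-2}+\cdots$.

These imply the Yang–Baxter equation and the crossing relations
$$R_{W^*,M}=(R_{W,M}^{-1})^{t_1},\qquad R_{W,M^*}^{-1}=R_{W,M}^{t_2}.\tag{2.1}$$

We compare $Y$ with the quantum loop algebra $U=U_q(L\mathfrak g)$, where $q=e^{-\varepsilon/2}$. We follow the conventions of [FM]:
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
For $U$, the module $V(a)$ is the pull-back under $E_0\mapsto e^{-\varepsilon a}E_0$, $F_0\mapsto e^{\varepsilon a}F_0$. The involution is $\omega(E_i)=-F_i$, $\omega(K_i)=K_i^{-1}$.

The universal $R$-matrix gives power series $R^\varepsilon_{W,M}(s)$ in $z=e^{-\varepsilon s}$, which satisfy (R1), (R2) and (2.1). The operator $K=q^{-2\rho}$ identifies $V^{**}$ with $V(-\kappa)$. For $Y$ we put $K=1$.

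Over $\mathbb C[[\varepsilon]]$, let $\mathcal J$ be the kernel of the map $U\to U(\mathfrak g)$ which sets $\varepsilon$ to $0$ and the loop variable to $1$. Put $\mathcal A=\sum_n\varepsilon^{-n}\mathcal J^n$.

**Lemma 2.1.** *There is an isomorphism of Hopf algebras $\mathcal A/\varepsilon\mathcal A\cong Y$ compatible with shifts and with $\omega$. Every fundamental $Y$-module $V$ has a* lift*: a family of fundamental $U$-module structures on the space $V$, holomorphic near $\varepsilon=0$, such that $V[[\varepsilon]]$ is $\mathcal A$-stable and reduces to $V$.*

**Proof.** The isomorphism of algebras is Drinfeld's degeneration [D, GM, GTL]. In terms of loop generators, it sends $-\varepsilon^{-1}d_i(H_{i,1}-H_{i,0})$ to $t_{i,1}$, where $d_i=(\alpha_i,\alpha_i)/2$. These elements and $\mathfrak g$ generate $Y$, so shifts correspond.

For both coproducts, $\Delta t_{i,1}-t_{i,1}\otimes1-1\otimes t_{i,1}$ lies in $\bigoplus_{\beta>0}U(\mathfrak g)_{-\beta}\otimes U(\mathfrak g)_\beta$; for $U$ see [Da]. Such an element is determined by its antisymmetrization, which is the classical cobracket. So the coproducts agree.

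Let $\omega'$ be the involution induced from $U$. The Hopf automorphism $\omega\omega'$ fixes $\mathfrak g$, and fixes $J(x)$ modulo $U(\mathfrak g)$. The correction to $J(x)$ is primitive and equivariant, so $\omega\omega'=\tau_a$. Since $\omega'^2=1$, the number $a$ is real. Composing the isomorphism with a real shift gives $\omega'=\omega$.

The homomorphism of [GTL], from $U$ to the graded completion of the Yangian, makes $V[[\varepsilon]]$ an $\mathcal A$-module reducing to $V$. Over $\mathbb C((\varepsilon))$ this module is irreducible with fundamental highest weight. Its spectral parameter is $1+O(\varepsilon)$, since $H_{i,1}-H_{i,0}\in\mathcal J$. After twisting this parameter to $1$, the module is defined over $\mathbb C(q)$. By density, it has a $\mathbb C(q)$-basis which is also a basis of the lattice. The twist changes the reduction only by a shift, which we undo. ∎

Conjugates, shifts and tensor products of lifts are again called lifts. Put
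$$w=w(s)=\frac{\varepsilon}{e^{\varepsilon s}-1},$$
so that $w=1/s$ at $\varepsilon=0$, and $dw/ds=-w(w+\varepsilon)$. We set $R^0=R$.

**Proposition 2.1.** *Let $W,M$ be lifts of tensor products of fundamental modules. There is $s_0$ such that, for small $\varepsilon$, the series $R^\varepsilon_{W,M}(s)^{\pm1}$ converge for ${\rm Re}\,s>s_0$. On this half-plane $R^\varepsilon_{W,M}\to R_{W,M}$ locally uniformly as $\varepsilon\to0$. For large real $s$,*
$$R^\varepsilon_{W,M}(s)=R^\varepsilon_{W,M}(+\infty)+w\,\Omega+O\big(w(w+\varepsilon)\big),\tag{2.2}$$
*uniformly in $0\le\varepsilon\le\varepsilon_0$ and in bounded shifts of the factors. Moreover*
$$\overline{R_{W,M}}=R_{\bar M,\bar W}^{21}.\tag{2.3}$$

**Proof.** By (R2) we may take $W,M$ fundamental, of highest weights $\varpi_i,\varpi_j$. Let $a=1+O(\varepsilon)$ be the ratio of their spectral parameters. Write $R^\varepsilon=f^\varepsilon N^\varepsilon$, where $N^\varepsilon$ fixes the product of highest vectors.

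The function $N^\varepsilon$ is rational in $z$ and regular at $0$ and $\infty$. By [FM], the poles of $(N^\varepsilon)^{\pm1}$ lie at points $az=q^m$ with $m\in\mathbb Z$, $|m|\le\kappa$. Hence $N^\varepsilon$ is a polynomial in $w$, with coefficients meromorphic in $\varepsilon$, divided by a product of factors $1+w(1-aq^{-m})/\varepsilon$.

Suppose $N^\varepsilon$ had a pole at $\varepsilon=0$. Its leading coefficient would be a nonzero $Y$-intertwiner on $W(s)\otimes M$ killing the product of highest vectors. This is impossible, because that module is irreducible for generic $s$. So $N^\varepsilon$ is holomorphic in $(\varepsilon,w)$ away from the zeros of those factors, and $N^0$ is the normalized Yangian $R$-matrix. The same holds for the inverse.

The product formula for the universal $R$-matrix [Da, FM] gives
$$\log f^\varepsilon=-(\varpi_i,\varpi_j)\log q+\sum_{n\ge1}b(q^n)\frac{(az)^n}{n},\qquad b(q)=(q^{-d_j}-q^{d_j})\tilde C_{ji}(q).$$
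Here $\tilde C(q)$ is the inverse quantum Cartan matrix. The function $b$ is rational and vanishes at $1$. It is bounded on $(0,1]$, since $\tilde C_{ji}(q)=O(q^{d_j})$ as $q\to0$. The sum is therefore a Riemann sum. If $a=e^{-\varepsilon a_0+O(\varepsilon^2)}$, it converges to
$$\log f^0(s)=\int_0^\infty b(e^{-t/2})\,e^{-(s+a_0)t}\,\frac{dt}{t},\qquad {\rm Re}(s+a_0)>0.\tag{2.4}$$

Both $f^0N^0$ and $R_{W,M}$ are scalar multiples of $N^0$. Both satisfy the equation relating $s-\kappa$ to $s$ that results from applying (2.1) twice. Their ratio is thus $\kappa$-periodic. It tends to $1$ at $+\infty$, so it equals $1$.

We have $b(e^{-t/2})=b_1t+O(t^2)$, $\sum\varepsilon z^n=w$ and $\sum\varepsilon^2nz^n=w(w+\varepsilon)$. Together with the holomorphy of $N^\varepsilon$, this gives (2.2) with some coefficient of $w$ independent of $\varepsilon$. By (R3) that coefficient is $\Omega$.

Finally, $\omega\otimes\omega$ takes the universal $R$-matrix of the quantum affine algebra to its flip, by uniqueness. This gives (2.3) for $\varepsilon>0$, and hence in the limit. ∎

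## 3 $L$-operators and the invariant form

Fix a real level $k>-h^\vee$, and put
$$c=rk,\qquad p=c+\kappa>0,\qquad W^\pm=W(\pm c/2).$$
Fix fundamental modules $V_i$ with real Drinfeld polynomials, and a large number $\sigma$. A *right module* is a product $V_{i_1}(u_1)\otimes\dots\otimes V_{i_n}(u_n)$ with $n\ge0$ and all ${\rm Re}\,u_j>\sigma$. A *left module* is the conjugate of a right module. We take $\sigma$ so large that Proposition 2.1 applies to $R_{W,M}$ and $R_{W^\pm,M}$ whenever $W$ is right and $M$ is left.

Let $\mathcal Y^-$ and $\mathcal Y^+$ be the subalgebras of $Y^*$ spanned by the matrix coefficients of right and left modules respectively. Let $L^-_W$ and $L^+_M$ be the matrices of these coefficients, so that $L^\pm_{W\otimes W'}=L^\pm_WL^\pm_{W'}$.

**Definition 3.1.** The algebra $\mathcal D_k$ is generated by $\mathcal Y^-$, $\mathcal Y^+$ and $U(\mathfrak g)$, subject to $[x\otimes1+1\otimes x,L^\pm]=0$ for $x\in\mathfrak g$ and
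$$R_{W^+,M}\,L^-_WL^+_M=L^+_ML^-_W\,R_{W^-,M}.\tag{3.1}$$

Naturality shows that (3.1) respects linear relations among matrix coefficients. By (R2) it respects products. So it is a consistent rule for moving $L^+$ to the right.

Expanding $L^+_M$ as $M$ moves to $-\infty$ recovers the generators of $Y$, by (R3). The Taylor coefficients of $L^-_W$ lie in the dual Yangian. After these expansions, (3.1) is the $L$-operator relation of $\widehat{DY}(\mathfrak g)$ from [K], in the symmetric form of [RS].

By (2.3), the formulas
$$(L^-_W)_{ab}^{\,*}=(L^+_{\bar W})_{ab},\qquad x^*=-\omega x\quad(x\in\mathfrak g)\tag{3.2}$$
define an antilinear anti-involution of $\mathcal D_k$. This is the Cartan involution. A sesquilinear form, antilinear in the first argument, is *invariant* if $\langle\xi,a\eta\rangle=\langle a^*\xi,\eta\rangle$ for all $a\in\mathcal D_k$.

A $\mathfrak g$-map $\Xi$ from $V$ to a $\mathcal D_k$-module is *covariant* if $L^+_M\Xi=\Xi R_{V,M}^{-1}$ for all $M$. For a dominant weight $\lambda$ put
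$$\mathcal M_{k,\lambda}=\mathcal Y^-\otimes\bigoplus_VV,$$
where $V$ runs over the right modules of highest weight $\lambda$. This is a $\mathcal D_k$-module in which the inclusions $\Xi_V$ are covariant. One may think of $\Xi_V$ as a vertex operator applied to the vacuum. For $\lambda=0$ only $V=\mathbb C$ occurs, and we write $|0\rangle$ for the generator.

Given an invariant form, put $F_{V,V'}(v\otimes\bar v')=\langle\Xi_{V'}v',\Xi_Vv\rangle$. Move $L^-_{W'}$ across the form, apply (3.1), and move $L^-_W$ back. With (2.3) this gives
$$\langle L^-_{W'}\Xi_{V'},L^-_W\Xi_V\rangle=R_{W^+,\bar W'}\cdot F_{V,V'}\,R_{W,\bar V'}^{-1}R_{V,\bar W'}^{-1}\cdot R_{W^-,\bar W'}^{-1}.\tag{3.3}$$
Both sides are functionals on $V\otimes\bar V'$ with values in ${\rm End}(W\otimes\bar W')$.

Conversely, any $\mathfrak g$-invariant Hermitian family $F$ defines a form by (3.3). By construction $\langle a\xi,\eta\rangle=\langle\xi,a^*\eta\rangle$ for $a\in\mathcal Y^-$. The form is Hermitian by (2.3), and it is therefore invariant.

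To choose $F$ we need the following lemma. Operators act on row vectors, and $w_n=w((n+1)p)$.

**Lemma 3.1.** *Let $C\le C_0$ be a self-adjoint operator on a finite-dimensional Hilbert space, where $C_0$ is a number, and let $eC=C_0e$. Let operators $A_n$ depend continuously on $\varepsilon\in[0,\varepsilon_0]$ and satisfy, uniformly,*
$$A_n=\exp\big(-\varepsilon(C_0-C)/2\big)+w_nC+O\big(w_n(w_n+\varepsilon)\big).$$
*Put $\nu_N=\exp(-C_0(w_0+\dots+w_{N-1}))$. Then the operators $\nu_NA_{N-1}\cdots A_0$ are uniformly bounded, and $\nu_N\,eA_{N-1}\cdots A_0$ converges uniformly in $\varepsilon$.*

**Proof.** We have
$$\exp(-C_0w_n)A_n=\exp\big(-(w_n+\varepsilon/2)(C_0-C)\big)+B_n,\qquad B_n=O\big(w_n(w_n+\varepsilon)\big).$$
The first term is a contraction fixing $e$. Since $w(w+\varepsilon)=-dw/ds$ is decreasing,
$$\sum_{n\ge N}\|B_n\|=O(w(Np))=O(1/N).$$
So the products are bounded by $\exp\sum\|B_n\|$. Consecutive terms of the sequence differ by $O(\|B_N\|)$. ∎

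Let $\pi_V$ be the $\mathfrak g$-projection of $V$ onto the unitary irreducible $\mathfrak g$-module $V_\lambda$, normalized on highest vectors. Put $e(v\otimes\bar v')=\langle\pi_{V'}v',\pi_Vv\rangle$ and $\delta=C(\lambda)/p$.

**Definition 3.2.** The *canonical form* on $\mathcal M_{k,\lambda}$ is given by
$$F_{V,V'}=\lim_{N\to\infty}(Np)^{-\delta}\,eA_{N-1}\cdots A_0,\qquad A_n=R_{V,\bar V'}(np+c/2)^{-1}.$$

On $\mathfrak g$-invariant functionals, $-\Omega$ acts as the Casimir operator $C$ of $V$, and $C\le C(\lambda)$. Lemma 3.1 applies at $\varepsilon=0$, where $\nu_N\sim{\rm const}\cdot N^{-\delta}$. So the limit exists, locally uniformly in the spectral parameters. It is Hermitian by (2.3).

The definition, and the tail estimate in the lemma, give
$$F_{V(t),V'}=F_{V,V'(\bar t)},\qquad F_{V,V'}=F_{V(p),V'}A_0,\qquad F_{V(t),V'}=t^{-\delta}(e+o(1))\quad(t\to+\infty).\tag{3.4}$$
Thus $F$ is the fastest decaying solution of the two-point qKZ equation.

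**Theorem 3.1.** *Let $\mathfrak g$ be simple, $k>-h^\vee$ real and $\lambda$ dominant integral.*

*(a) The canonical form on $\mathcal M_{k,\lambda}$ is positive semidefinite if and only if $k-\langle\lambda,\theta^\vee\rangle\in\mathbb Z_{\ge0}$.*

*In that case let $\mathcal H_{k,\lambda}$ be the Hilbert completion of the quotient by null vectors. The algebra $\mathcal D_k$ acts on this dense quotient by closable operators.*

*(b) There is a self-adjoint operator $P\ge0$ with $e^{-tP}L^-_W\Xi_V=L^-_{W(t)}\Xi_{V(t)}$. Its kernel is $\mathbb C|0\rangle$ if $\lambda=0$, and is zero otherwise.*

*(c) Let $B:\mathcal H_{k,\lambda}\to\mathcal H_{k,\lambda'}$ be bounded, with $\langle\xi',Ba\xi\rangle=\langle a^*\xi',B\xi\rangle$ for all $a\in\mathcal D_k$, $\xi\in\mathcal M_{k,\lambda}$ and $\xi'\in\mathcal M_{k,\lambda'}$. Then $B=0$ if $\lambda\ne\lambda'$, and $B$ is a scalar if $\lambda=\lambda'$.*

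The operator $-P$ represents the derivation $d$ of [K]. By holomorphy, increasing $\sigma$ does not change $\mathcal H_{k,\lambda}$.

For $\lambda=0$, part (a) is a statement about finite-dimensional modules alone. The operator $R_{W,\bar W}(c/2)R_{W,\bar W}(-c/2)^{-1}$ is a sum of terms $X\otimes\bar X$ for all right modules $W$ exactly when $k\in\mathbb Z_{\ge0}$.

The proof uses the operator form of the qKZ equation. We state it so that it also covers $U_q(\hat{\mathfrak g})$. Let $(v_a)$ be a basis of $V$.

**Lemma 3.2.** *Let $k\ge0$, and let $\Xi$ be a covariant map of $V(p)$. Then*
$$(\mathcal T\Xi)(v_b)=\sum_a(L^-_{V^+})_{ab}\,\Xi(Kv_a)$$
*is a covariant map of $V$. For any invariant form, and covariant maps $\Xi$ of $V$ and $\Xi'$ of $V'(p)$,*
$$\langle\mathcal T\Xi',\Xi\rangle=\langle\Xi',\Xi\rangle\,(1\otimes\bar K)\,R_{V,\bar V'}(c/2)^{-1}.\tag{3.5}$$

**Proof.** Put $L=L^-_{V^+}$, and regard $R$-matrices as matrices with entries in ${\rm End}\,M$. By (3.1),
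$$L^+_M(\mathcal T\Xi)(v_b)=\sum (R_{V(c),M})_{aa'}\,(K^{-1}R^{-1}_{V(p),M}K)_{ma}\;L_{a'b'}\,\Xi(Kv_m)\;(R_{V,M}^{-1})_{b'b}.$$
We have $V(c)\cong V(p)^{**}$. So (2.1), applied twice, shows that the first two factors summed over $a$ give $\delta_{a'm}$. This proves the relation with $L^+_M$. Equivariance under $\mathfrak g$ follows from the invariance of $L$.

For (3.5), move $L^-_{V'^+}$ across the form by (3.2), and use the covariance of $\Xi$. ∎

For $\mathcal D_k$, relation (2.3) gives the same formula when $\mathcal T$ is applied in the second argument.

## 4 Positivity

Assume that $k-\langle\lambda,\theta^\vee\rangle\in\mathbb Z_{\ge0}$, and let $\varepsilon>0$ be small. Let $H=\bigoplus_{n\ge0}H_n$ be the irreducible $U_q(\hat{\mathfrak g})$-module of level $k$ whose top component $H_0$ has highest weight $\lambda$.

It has a positive definite form with $E_i^*=F_iK_i$ and $K_i^*=K_i$ [ZG]. Indeed, its weight multiplicities do not depend on $q\in(0,1]$ [T]. So the contravariant form never degenerates, and it is positive at $q=1$.

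Write the universal $R$-matrix of $U_q(\hat{\mathfrak g})$ as $q^{-\mathbf t/2}\mathcal Rq^{-\mathbf t/2}$. Here $\mathbf t=r(\mathbf c\otimes\mathbf d+\mathbf d\otimes\mathbf c)$, with $\mathbf c$ the central element and $\mathbf d$ the grading element. Put
$$L^-_W=\mathcal R_{W,H},\qquad L^+_M=\mathcal R_{H,M}^{-1}.$$
The Yang–Baxter equation gives (3.1), with $R^\varepsilon$ in place of $R$ [RS, FR].

We have $x^*=\omega(S^{-1}x)$. The universal $R$-matrix is flipped by $\omega\otimes\omega$ and inverted by $1\otimes S^{-1}$. Together these facts give the first formula of (3.2).

Consequently (3.3) and Lemma 3.2 hold here as identities of formal power series. Covariant maps now take values in $\prod H_n$ and commute with $U_q(\mathfrak g)$.

**Lemma 4.1** (cf. [FR, DJO]). *For each lift $V$ of highest weight $\lambda$ there is a unique covariant map $\Xi_V=\sum\Xi_{V,n}$ whose component $\Xi_{V,0}$ is the projection $\pi_V:V\to H_0$.*

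**Proof.** Up to a Cartan factor, $\mathcal R$ is a series of tensors (monomial in the $E_i$) $\otimes$ (monomial in the $F_i$). So covariance means that $\Xi$ preserves weights and $E_i\Xi=\gamma_i\Xi E_i$. Here $\gamma_i=1$ for $i\ne0$, and $\gamma_0$ is a fixed power of $q$. Such a map commutes with $U_q(\mathfrak g)$, because both sides are integrable.

Dually, we need an antilinear map $\psi:H\to V^*$ with $\psi(E_i^*\xi)=\gamma_i\,\psi(\xi)\circ E_i$. The module $H$ is generated from its highest vector by the $E_i^*$. The defining relations are that $(E_i^*)^{m_i+1}$ kills this vector, where $m_i$ are the labels of the affine highest weight [T].

Send the highest vector to the coordinate functional of the highest vector of $V$. The relations hold because $\lambda-(m_i+1)\alpha_i$ for $i\neq0$, and $\lambda+(m_0+1)\theta$, are not weights of $V$. This proves existence.

If a nonzero covariant map had zero component in degree $0$, the image of its lowest component would contain a singular vector of positive degree. This is impossible, so the map is unique. ∎

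By uniqueness, $\Xi_{V(s),n}=e^{-\varepsilon sn}\,\Xi_{V,n}$.

Let $\sum r'\otimes r''$ be the $R$-matrix of $U_q(\mathfrak g)$. In degree zero, $\mathcal T$ composes a $U_q(\mathfrak g)$-map with the element $\sum r''Kr'$. This element is central, being $K$ times the inverse of the Drinfeld element. Evaluating it on highest vectors shows that it equals $q^{-C(\mu)}$ on the component of type $\mu$. Lemmas 3.2 and 4.1 therefore give
$$\Xi_V=q^{C(\lambda)}\,\mathcal T\Xi_{V(p)}.$$

Consider the series $F(\zeta)=\sum_n\zeta^n\langle\Xi_{V',n},\Xi_{V,n}\rangle$. By (3.5),
$$F(\zeta)=F(e^{-\varepsilon p}\zeta)A(\zeta),\qquad A(e^{-\varepsilon s})=q^{C(\lambda)}(1\otimes\bar K)\,R^\varepsilon_{V,\bar V'}(s+c/2)^{-1}.\tag{4.1}$$

The operator $A(\zeta)$ preserves the space of $U_q(\mathfrak g)$-invariant forms, because $R^\varepsilon$ exchanges $\Delta$ and $\Delta^{op}$ while $K$ implements $S^2$. This space and its isotypic decomposition depend holomorphically on $\varepsilon$. We identify it with its value at $\varepsilon=0$ in such a way that $C$ and $F(0)=e$ are constant. The degree zero computation above shows that
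$$A(0)=q^{C(\lambda)-C}.$$
This is a contraction fixing $e$.

Hence (4.1) has a unique formal solution with constant term $e$. That solution is the product
$$\lim_{N\to\infty} e\,A(e^{-\varepsilon Np}\zeta)\cdots A(e^{-\varepsilon p}\zeta)A(\zeta),$$
which converges on a neighbourhood of $|\zeta|\le1$ by Proposition 2.1.

By (2.2), the operators $A(e^{-\varepsilon np})$ satisfy the hypothesis of Lemma 3.1 with $C_0=C(\lambda)$. At $\varepsilon=0$ they become the $A_n$ of Definition 3.2. For $\varepsilon>0$ the numbers $\nu_N$ tend to a positive limit $\nu_\infty(\varepsilon)$. The uniform convergence in Lemma 3.1 gives
$$\nu_\infty(\varepsilon)\,F(1)\longrightarrow{\rm const}\cdot F_{V,V'}\qquad(\varepsilon\to0).\tag{4.2}$$
The constant is positive. Neither it nor $\nu_\infty$ depends on $V,V'$.

Now take finitely many entries $\eta_j$ of matrices $L^-_W\Xi_V$, and form the corresponding elements of $\prod H_n$ using lifts. The series
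$$\sum_n\zeta^n\langle\eta_{i,n},\eta_{j,n}\rangle$$
has positive semidefinite coefficients. By (3.3) it is a product of $R^\varepsilon$-matrices and $F(\zeta)$, so it is holomorphic near $|\zeta|\le1$. Its value at $\zeta=1$ is therefore positive semidefinite.

Multiply this value by $\nu_\infty(\varepsilon)$ and let $\varepsilon\to0$. By Proposition 2.1 and (4.2), the limit is a positive multiple of the Gram matrix of the $\eta_j$ for the canonical form. This proves the "if" part of Theorem 3.1(a). ∎

## 5 The Hilbert spaces $\mathcal H_{k,\lambda}$

**Necessity in (a).** Fix a fundamental module $W$, and define $I$ by ${\rm tr}_W(xy)=I\cdot(x,y)$. Fix $V$ of highest weight $\lambda$. For $t\to+\infty$ put
$$\ell^-=t(L^-_{W(t)}-1),\qquad \ell^+=t(L^+_{\bar W(-t)}-1),\qquad \Xi=(2t)^{\delta/2}\,\Xi_{V(t)}.$$
By (R3), (3.1) and (3.4),
$$\ell^+\ell^-=\ell^-\ell^++\tfrac12[\Omega,\ell^++\ell^-]-\tfrac c4\Omega+O(t^{-1}),$$
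$$\ell^+\Xi=-\tfrac12\,\Xi\,\Omega+O(t^{-1}),\qquad \langle\Xi,\Xi\rangle\to e.$$
The first error term is a combination of entries of $1$, $\ell^\pm$ and $\ell^-\ell^+$ with coefficients $O(t^{-1})$.

These rules and their adjoints compute every matrix element $\langle\Xi,(\text{word in }\ell^\pm)\,\Xi\rangle$ in finitely many steps. So each such matrix element has a limit, computed by the same rules without error terms.

Put $j^\pm(x)=I^{-1}{\rm tr}(x\ell^\pm)$. Then $j^-(x)^*=j^+(\omega x)$, and the limiting rules close on these operators:
$$[j^+(y),j^-(x)]=\tfrac12(j^+-j^-)([y,x])-\tfrac c4(x,y),\qquad j^+(y)\,\Xi v=-\tfrac12\,\Xi(yv).$$

The same rules hold in the level $k$ Weyl module of $\hat{\mathfrak g}$ over $V_\lambda$, with its contravariant form, if we put $\Xi=\pi_V$ and
$$j^+(y)=\tfrac12(y_1-y_0),\qquad j^-(x)=\tfrac12(x_0-x_{-1}).$$
Let $v$ be the highest vector and $e_\theta$ a Chevalley root vector. In the Weyl module, $j^-(e_\theta)^nv=(-\frac12e_{\theta,-1})^nv$. Hence
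$$\lim_{t\to\infty}\big\langle j^-(e_\theta)^n\Xi v,\;j^-(e_\theta)^n\Xi v\big\rangle=4^{-n}\,n!\prod_{m=0}^{n-1}\big(k-\langle\lambda,\theta^\vee\rangle-m\big).$$
If $k-\langle\lambda,\theta^\vee\rangle\notin\mathbb Z_{\ge0}$, this is negative for some $n$. ∎

**Proof of (b).** For ${\rm Re}\,t\ge0$ define $T_t$ on $\mathcal M_{k,\lambda}$ by $T_tL^-_W\Xi_V=L^-_{W(t)}\Xi_{V(t)}$. By (3.3) and (3.4), $\langle T_{t'}\xi,T_t\eta\rangle$ is a holomorphic function of $t+\bar t'$. It is bounded as this variable tends to $+\infty$.

For real $t$ the operator $T_t$ is thus symmetric. Iterating $\|T_t\xi\|^2\le\|\xi\|\,\|T_{2t}\xi\|$ gives $\|T_t\xi\|\le\|\xi\|$. So the $T_t$ form a strongly continuous semigroup of self-adjoint contractions, and $T_t=e^{-tP}$ with $P\ge0$.

As $t\to+\infty$, all $R$-matrices in (3.3) tend to $1$. The factor $F$ equals $1$ if $\lambda=0$, and tends to $0$ otherwise. So $e^{-tP}$ tends weakly to the projection onto $|0\rangle$ in the first case, and to $0$ in the second. ∎

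**Proof of (c).** We first show that in $\mathcal H_{k,\lambda}$
$$\Xi_V=\mathcal T\Xi_{V(p)}.\tag{5.1}$$
The difference of the two sides is covariant. By (3.4) and (3.5) it is orthogonal to every $\Xi_{V'}$. By (3.3) it is then orthogonal to everything.

The form $\langle\xi',B\xi\rangle$ is invariant. It is therefore determined, through (3.3), by the $\mathfrak g$-invariant functionals $F^B_{V,V'}=\langle\Xi_{V'},B\Xi_V\rangle$. Applying (5.1) $N$ times in each argument gives
$$F^B_{V,V'}=F^B_{V(Np),V'(Np)}\,A_{2N-1}\cdots A_0.\tag{5.2}$$

Let $\delta'=C(\lambda')/p$. Every $\mathfrak g$-type common to $V$ and $V'$ has $C\le\min(C(\lambda),C(\lambda'))$. By Lemma 3.1, the product in (5.2) has norm $O(N^{(\delta+\delta')/2})$ on invariant functionals.

Put $\xi_N^V=(2Np)^{\delta/2}\,\Xi_{V(Np)}$. Fix one module $V_0$ of highest weight $\lambda$, and a $\mathfrak g$-section $\iota$ of $\pi_{V_0}$. By (3.4),
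$$\|\xi_N^V-\xi_N^{V_0}\iota\,\pi_V\|\to0\qquad\text{for every }V.$$
The same holds for $\lambda'$. Consequently
$$(2Np)^{(\delta+\delta')/2}\,F^B_{V(Np),V'(Np)}=\beta_N(\pi_{V'}\,\cdot\,,\pi_V\,\cdot\,)+o(1).$$
Here $\beta_N$ is a bounded sequence of $\mathfrak g$-invariant forms on $V_{\lambda'}\times V_\lambda$, independent of $V$ and $V'$.

If $\lambda\ne\lambda'$, then $\beta_N=0$, and (5.2) gives $F^B=0$. If $\lambda=\lambda'$, then $\beta_N$ is a scalar $b_N$ times the inner product. Pass to a subsequence with $b_N\to b$. Then (5.2) and Definition 3.2 give $F^B=bF$, so $B=b$. The theorem is proved. ∎

## 6 Intertwining operators and basic representations

Let $V$ be a fundamental module that is irreducible over $\mathfrak g$, with highest weight $\varpi$. Examples are all fundamental modules in types $A$ and $C$, and all minuscule modules. Let $k\ge\langle\varpi,\theta^\vee\rangle$ be an integer.

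The modules $\bar V$ and $V^*$ are fundamental with the same highest weight. After a real shift of $V$, they are identified by the invariant inner product. We fix this normalization, and write
$$F_{V(u),V(u')}=\varphi(u+\bar u')\,e.$$

**Theorem 6.1.** *Let ${\rm Re}\,u=c/4$. The formulas*
$$L^-_W\mapsto R_{W,V(u-c/2)}\,L^-_W,\qquad L^+_M\mapsto R_{V(u),M}^{-1}\,L^+_M\tag{6.1}$$
*define a $*$-representation of $\mathcal D_k$ on a dense subspace of $\mathcal H_{k,0}\otimes V$. The function $\Xi_{V(u)}$ continues analytically to ${\rm Re}\,u>0$. There is a unitary intertwining operator*
$$\Phi(u):\mathcal H_{k,0}\otimes V\to\mathcal H_{k,\varpi},\qquad \Phi(u)(|0\rangle\otimes v)=\varphi(c/2)^{-1/2}\,\Xi_{V(u)}v.$$

The action (6.1) is the one given by the coproduct, so $\Phi(u)^{-1}$ is the type I operator of [K, KLP]. Intertwining is meant in the sense of Theorem 3.1(c).

**Proof.** We enlarge $\sigma$ as needed.

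*The tensor product.* By (R2) and the Yang–Baxter equation, (6.1) respects products and (3.1). We have $\overline{V(u-c/2)}=V(u)^*$, so by (2.3) and (2.1) it also respects (3.2).

The map $v\mapsto|0\rangle\otimes v$ is covariant for $V(u)$. It generates a dense subspace, because the partial transpose of $R_{W,V(u-c/2)}$ is invertible. The Gram matrices of this subspace are given by (3.3) with $F=e$.

*Continuation.* Define $V'$ by $V^*=V'(-\kappa/2)$. Then $\bar V'=V'^*=V(-\kappa/2)$, and $V'$ has the same spectral parameter as $V$ [FM]. Let $X,X'\in\{V,V'\}$. By (2.4) and the bound on poles used in Proposition 2.1, $R_{X,X'}(s)$ is holomorphic for ${\rm Re}\,s>\kappa/2$.

Moreover, $R_{V,V}(s)$ is holomorphic for ${\rm Re}\,s>0$. Indeed, the poles of the normalized trigonometric $R$-matrix all lie on one side of $|z|=1$ [Ka]. Restriction to the $sl_2$ at the node $i$ of $\varpi$ exhibits a pole at $s=-d_i$, which fixes the side.

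By (2.1), $R_{X,\bar X'}^{-1}=R_{X,X'}^{t_2}$. The recursion in (3.4) now shows that $\varphi$ is holomorphic for ${\rm Re}\,s>0$.

For a right module $W$, consider the entries of $L^-_W\Xi_{V(u)}$ and of $L^-_{W\otimes V'(y)}\Xi_{V(u)}$. By the facts just listed, their Gram kernels (3.3) continue holomorphically to
$${\rm Re}\,u>0,\qquad {\rm Re}\,y>\kappa/2+c/4.\tag{6.2}$$
The vectors themselves then continue to (6.2). Indeed, Cauchy's estimates for the kernel make their Taylor series converge on every polydisc in (6.2) centred in the original domain, and such polydiscs exhaust (6.2).

*Isometry.* We have $\varphi(c/2)>0$, because $e^{-tP}\Xi_{V(u)}=\Xi_{V(u+t)}\ne0$. For ${\rm Re}\,u=c/4$, the Gram matrices of the vectors $L^-_W\Xi_{V(u)}$ are given by (3.3) with $F=\varphi(c/2)e$. Comparing with the first step, we obtain an isometry $\Phi(u)$. It intertwines because the formulas for the action of $\mathcal D_k$ continue analytically in $u$.

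*Surjectivity.* Let $\mathcal N(u)$ be the closed span of the entries of all $L^-_W\Xi_{V(u)}$ with $W$ right. The dual of $V'(u+p/2)$ is $V(u)^+$. So for large ${\rm Re}\,u$, relation (5.1) can be inverted:
$$\Xi_{V(u+p)}(v_a)=\sum_b\big(L^-_{V'(u+p/2)}\big)_{ab}\,\Xi_{V(u)}(v_b).$$
Apply $L^-_W$ and continue in $u$. By holomorphy in $y$, the entries of $L^-_{W\otimes V'(y)}\Xi_{V(u)}$ lie in $\mathcal N(u)$ throughout (6.2). Hence $\mathcal N(u+p)\subset\mathcal N(u)$ for ${\rm Re}\,u>0$.

Let $\eta\perp\mathcal N(u)$. The function $u'\mapsto\langle\eta,L^-_W\Xi_{V(u')}\rangle$ is holomorphic and bounded in a right half-plane, by (3.3). It vanishes at the points $u+np$. These points violate the Blaschke condition, so the function is zero. The vectors $L^-_W\Xi_{V(u')}$ span a dense subspace, so $\eta=0$. ∎

For $\mathfrak g=sl_2$ and $k=1$, Theorem 3.1 gives exactly two unitary modules, $\mathcal H_{1,0}$ and $\mathcal H_{1,\varpi}$. They are the Hilbert space counterparts of the basic representations $\Lambda_0$ and $\Lambda_1$ of [K]. Here $p=3$ and $\delta=1/2$. With $\mathsf P$ the flip on $\mathbb C^2\otimes\mathbb C^2$,
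$$R_{V,V}(s)=\frac{\Gamma(\frac s2)\,\Gamma(\frac s2+1)}{\Gamma(\frac s2+\frac12)^2}\cdot\frac{s+\mathsf P}{s+1}.$$
Solving (3.4) gives
$$\varphi(s)=\frac{\Gamma(\frac s2+\frac14)}{\sqrt2\;\Gamma(\frac s2+\frac34)}=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-sx}\,dx}{\sqrt{\sinh x}}.$$
The last expression exhibits the spectral measure of $P$ on the vertex vectors.

In particular $\varphi(1/2)^{-1}=\sqrt{2/\pi}$. This is the constant $g$ in the inversion relations for type I operators, derived in [KLP] by bosonization. By Theorem 6.1, the corresponding relations between the vacuum sector and $\mathcal H_{1,\varpi}$ hold for bounded operators.
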